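# Sharp logarithmic Sobolev inequalities for GEM diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Wang proved that the GEM diffusion with Beta$(a_i,b_i)$ sticks has log-Sobolev constant at most $640/\inf_i(a_i\wedge b_i)$, provided all $b_i\ge1$. For arbitrary positive parameters we prove the bound $1/\inf_i\sqrt{a_ib_i}$, in which the constant $1$ is optimal. We also determine each stick's log-Sobolev constant, multiplied by its spectral gap, up to an additive error of $9$. We give necessary and sufficient conditions for the log-Sobolev inequality, the super log-Sobolev inequality and ultracontractivity. For the two-parameter GEM process we find the exact leading small-time asymptotics of the logarithm of the heat kernel supremum.

## 1. Introduction

### Setting

For $a,b>0$ put $s=a+b$ and $\sigma(x)=x(1-x)$. Let $\pi=\pi_{a,b}$ be the Beta$(a,b)$ law, and set
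$$Lf=\sigma f''+(a-sx)f',\qquad \mathcal E_{a,b}(f)=\pi(\sigma f'^2).$$
The Wright–Fisher (Jacobi) operator $L$ has spectral gap $s$. Write $\operatorname{Ent}_\pi(F)=\pi(F\log F)-\pi(F)\log\pi(F)$. Let $C(a,b)$ be the least constant such that
$$\operatorname{Ent}_\pi(f^2)\le C(a,b)\,\mathcal E_{a,b}(f)\qquad(f\in C^\infty[0,1]).$$

Given positive sequences $(a_i)$ and $(b_i)$, put $s_i=a_i+b_i$ and $\mu=\bigotimes_i\pi_{a_i,b_i}$. Let $\Xi$ be the image of $\mu$ under the stick-breaking map $\Phi(x)_n=x_n\prod_{j<n}(1-x_j)$. The GEM Dirichlet form is the closure in $L^2(\Xi)$ of
$$\mathcal E(F)=\int\sum_i\sigma(x_i)\big(\partial_i(F\circ\Phi)\big)^2\,d\mu,\qquad F\circ\Phi\text{ smooth and cylindrical}.$$
Let $\mathbf P_t$ be its semigroup. Let $\mathbf C\in(0,\infty]$ be the least constant in $\operatorname{Ent}_\Xi(F^2)\le\mathbf C\,\mathcal E(F)$.

Under the standing assumption of [FW07], which here reads $b_i\ge1$, this is the form of that paper (see Section 5). The parameters in [FW07, FW16] are half of ours, and $\mathbf P_t$ is the semigroup of [FW16] at time $2t$.

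### Previous results

* The main theorem of Feng and Wang [FW07, Theorem 3.1] gives $\mathbf C\le640/\inf_i(a_i\wedge b_i)$ in our normalisation, when all $b_i\ge1$. It rests on a one-dimensional bound of Stannat [St].
* Feng and Wang [FW16] later proved ultracontractivity and a super log-Sobolev inequality, assuming $a_i\wedge b_i\ge\frac12$ for large $i$ and $s_i/\log i\to\infty$. For the two-parameter GEM law they obtained $\|\mathbf P_t\|_{1\to\infty}\le e^{c/t^2}$, under hypotheses that force $\alpha\le\frac12$.
* In one dimension, $C(a,a)=1/a$ is due to Mueller and Weissler [MW]. For $a\ne b$, curvature methods give explicit bounds under restrictions on the parameters [SC, Fo]. The simplest of these is (3) below, which is better than (A) for some large unequal parameters.
* Miclo [M1, M2] studied small parameters. In particular he found the order $\log(1/a)$ in the Laguerre limit. The criterion of Bobkov and Götze [BG] determines any one-dimensional log-Sobolev constant up to a universal factor. We therefore claim no novelty for the mere order of magnitude of $C(a,b)$.

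### New results

Define
$$R(a,b)=\min_{r\in\mathbb R}\int_0^1\big(ae^{r\xi}+be^{-r\xi}\big)\,d\xi,\qquad \ell(a,b)=\log\frac{1+1/(a\wedge b)}{1+1/(a+b)}.$$
Both are symmetric in $a,b$. By the AM–GM inequality, $R(a,b)\ge2\sqrt{ab}$, with equality only if $a=b$.

**Theorem 1.** For all $a,b>0$,
$$C(a,b)\le\frac2{R(a,b)}\le\frac1{\sqrt{ab}},\tag{A}$$
$$\max\{2,\ell(a,b)\}\le(a+b)\,C(a,b)\le\ell(a,b)+9.\tag{B}$$

Thus $1/C(a,b)$ always lies between the geometric and the arithmetic mean of $a$ and $b$. These two bounds agree to first order at $a=b$. At the other extreme, (B) gives $C(a,b)\sim\ell(a,b)/(a+b)$ whenever $\ell(a,b)\to\infty$. We do not obtain a closed formula for $C(a,b)$ when $a\neq b$.

**Theorem 2.** Let $a_i,b_i>0$ be arbitrary. Put $\ell_i=\ell(a_i,b_i)$ and $\gamma_i=s_i^{-1}\log\big(2+\frac1{a_i\wedge b_i}\big)$.

1. We have
$$\sup_i\frac{\max\{2,\ell_i\}}{s_i}\le\mathbf C\le\sup_i\min\Big\{\frac1{\sqrt{a_ib_i}},\ \frac{\ell_i+9}{s_i}\Big\}.$$
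2. The log-Sobolev inequality holds if and only if $\sup_i\gamma_i<\infty$.
3. The super log-Sobolev inequality holds if and only if $\gamma_i\to0$. This inequality says that for every $r>0$ there is $\beta(r)<\infty$ with $\operatorname{Ent}_\Xi(F^2)\le r\mathcal E(F)+\beta(r)\Xi(F^2)$ for all $F$ in the form domain.
4. For each $t>0$, $\|\mathbf P_t\|_{1\to\infty}<\infty$ if and only if
$$\sum_i(1+s_i)\,\frac{a_i\vee b_i}{a_i\wedge b_i}\,e^{-ts_i}<\infty.$$

For example, $a_i=e^{-i}$ and $b_i=i$ give a log-Sobolev inequality although $\inf a_i=0$. The improved constant also carries over to the measure-valued forms of [FW07, Theorem 4.1].

**Theorem 3.** Let $a_i=1-\alpha$ and $b_i=\theta+i\alpha$, where $0\le\alpha<1$ and $\theta>-\alpha$. Then
$$\frac{\max\{2,\ell_1\}}{1+\theta}\le\mathbf C\le\min\Big\{\frac1{\sqrt{(1-\alpha)(\theta+\alpha)}},\ \frac{\ell_1+9}{1+\theta}\Big\}.\tag{1}$$
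In particular, $\mathbf C=1/(1-\alpha)$ if $\theta=1-2\alpha$. Moreover, for all $0<\alpha<1$ and $\theta>-\alpha$,
$$\lim_{t\downarrow0}\,t^2\log\|\mathbf P_t\|_{1\to\infty}=\frac{6\,\zeta(3)}{\alpha}.\tag{2}$$

The proof of (A) uses the nonlinear power iteration for $L^2\to L^q$ norms, which goes back to Boyd [Bo]. Gautier, Hein and Tudisco [GHT] used contraction of this iteration in Hilbert's projective metric to bound log-Sobolev constants of finite Markov chains. Our new ingredient is a class of functions that the Wright–Fisher semigroup preserves. On this class the contraction rate can be read off from the two endpoints.

## 2. Standard facts

Let $P_t=e^{tL}$. The orthonormal Jacobi polynomials satisfy $LQ_n=-\lambda_nQ_n$ with $\lambda_n=n(n+s-1)$. For each fixed $k$, $\|Q_n^{(k)}\|_\infty$ grows at most polynomially in $n$ [Sz]. Hence the kernel
$$p_t(x,y)=\sum_{n\ge0}e^{-\lambda_nt}Q_n(x)Q_n(y)$$
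is smooth on $[0,1]^2$ for $t>0$. It is also strictly positive there, for instance by the mixture formula of [EG].

If $f\in C^\infty[0,1]$, the symmetry of $L$ shows that the Jacobi coefficients of $f$ decay faster than any power of $n$. So $P_tf(x)$ is smooth on $[0,\infty)\times[0,1]$.

We use the following facts from [BGL, Chapter 5].

* **Gross's theorem.** If $\|P_t\|_{2\to1+e^{2\rho t}}\le1$ for all $t>0$, then $C(a,b)\le2/\rho$.
* **Linearisation.** $C(a,b)\ge2/s$.
* **Rothaus's lemma.** $\operatorname{Ent}_\pi((h+c)^2)\le\operatorname{Ent}_\pi(h^2)+2\pi(h^2)$ for every bounded $h$ and every constant $c$.
* **The Bakry–Émery criterion.** If $\Gamma_2\ge K\Gamma$ with $K>0$, then $C(a,b)\le2/K$.

Here $\Gamma(f)=\sigma f'^2$, and
$$\Gamma_2(f)=\big(\sigma f''+\tfrac12\sigma'f'\big)^2+\Big(\frac{2a-1}{4x}+\frac{2b-1}{4(1-x)}\Big)\Gamma(f).$$
Therefore
$$C(a,b)\le\frac4{s-1}\qquad\text{if }a,b\ge\tfrac12\text{ and }s>1.\tag{3}$$

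## 3. Proof of (A)

Primes denote $x$-derivatives, and $R=R(a,b)$. Put
$$B_k=a+k-(s+2k)x,$$
so that $B_{k+1}=B_k+\sigma'$ and $B_k(0)>0>B_k(1)$ for $k\ge 0$.

**Lemma 4.** Let $w$ be smooth on $[0,T]\times[0,1]$ and satisfy $\partial_tw\le\sigma w''+Bw'+cw$. Suppose that $B$ and $c$ are bounded and that $B(t,0)\ge0\ge B(t,1)$. If $w(0,\cdot)\le0$, then $w\le0$.

*Proof.* Take $\lambda>\sup c$, and suppose that $e^{-\lambda t}w$ has a positive maximum. At that point $t>0$ and $\partial_tw\ge\lambda w$. Also $\sigma w''+Bw'\le0$ there. This is clear at an interior $x$, and at an endpoint it follows from $\sigma=0$ and the sign of $B$. So $\lambda w\le cw$, a contradiction. ∎

Every drift below is some $B_k$ plus a smooth multiple of $\sigma$, so the endpoint condition always holds.

Let $f>0$ be smooth on $[0,1]$, and put $v=(\log P_tf)'$. Then
$$\partial_tv=\big(\sigma v'+\sigma v^2+B_0v\big)'=\sigma v''+(B_1+2\sigma v)v'+(\sigma'v-s)v.\tag{4}$$

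For smooth positive functions, write $f\preceq g$ if $(\log f)'\le(\log g)'$ on $[0,1]$. The next lemma is a form of the classical total positivity of one-dimensional diffusions.

**Lemma 5.** If $f\preceq g$, then $P_tf\preceq P_tg$.

*Proof.* The difference $w=v_1-v_2$ of two solutions of (4) satisfies
$$\partial_tw=\sigma w''+\big(B_1+\sigma(v_1+v_2)\big)w'+\big((\sigma(v_1+v_2))'-s\big)w.$$
Apply Lemma 4. ∎

Let $\mathcal K$ be the set of smooth $f>0$ on $[0,1]$ such that $f'>0$ on $[0,1]$ and the function $y=f/f'$ satisfies
$$0\le y'\le1,\qquad y''\le0.$$
The class $\mathcal K$ contains $e^{Mx}$ for every $M>0$. It is stable under $f\mapsto f^\lambda$ for $\lambda\ge1$, since this replaces $y$ by $y/\lambda$.

**Proposition 6.** $P_t\mathcal K\subset\mathcal K$ for all $t\ge 0$.

*Proof.* Fix $f\in\mathcal K$ and work on $[0,T]\times[0,1]$.

*Step 1: $v>0$.* Let $\varepsilon=\min v(0,\cdot)>0$ and $\lambda=\sup|\sigma'v-s|$. By (4), Lemma 4 applies to $\varepsilon e^{-\lambda t}-v$. Hence $v>0$, and $y=1/v$ is smooth.

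Put $m=y'$ and $A=\sigma/y$. Equation (4) becomes
$$\partial_ty=\sigma y''+B_1y'+sy-\sigma'+2A\,m(1-m).$$

*Step 2: $0\le m\le1$.* Put $B=B_2+2A(1-2m)$. Differentiating the last equation gives
$$\partial_tm=\sigma m''+Bm'+2(1-m)(1+A'm).\tag{5}$$
Lemma 4, applied to $w=m-1$ with $c=-2(1+A'm)$, gives $m\le1$. Then $w=-m$ satisfies
$$\partial_tw=\sigma w''+Bw'+2A'(1-m)w-2(1-m).$$
The last term is nonpositive, so Lemma 4 gives $m\ge0$.

*Step 3: $z:=y''\le0$.* Direct differentiation gives the identity
$$A''=-\frac{2\,(y-xm)\,\big(y+(1-x)m\big)}{y^3}-\frac{\sigma z}{y^2}.$$
When (5) is differentiated, the only term containing none of $z,z',z''$ is $2m(1-m)A''$. So, for some smooth function $c$,
$$\partial_tz=\sigma z''+(B+\sigma')z'+cz-\frac{4m(1-m)\,(y-xm)\,\big(y+(1-x)m\big)}{y^3}.\tag{6}$$

Let $U=y-xm$. Since $U'=-xz$, we have $U(t,\cdot)\ge y(t,0)>0$ at every time $t$ for which $z(t,\cdot)\le0$. In particular $U(0,\cdot)>0$.

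Suppose that $\min_xU$ first vanishes at a time $t_*\le T$. On $[0,t_*]$ the last term of (6) is nonpositive, by Step 2. Lemma 4 then gives $z(t_*,\cdot)\le0$. Hence $U(t_*,\cdot)>0$, a contradiction.

So $U>0$ throughout. Lemma 4 applied to (6) now gives $z\le0$. ∎

For $f\in\mathcal K$, put $\omega(f)=\log f(1)-\log f(0)$.

**Lemma 7.** If $f\in\mathcal K$, then $\omega(P_tf)\le e^{-Rt}\omega(f)$.

*Proof.* Write $y_0=y(t,0)$ and $y_1=y(t,1)$. Integrating (4) over $[0,1]$ gives
$$\frac d{dt}\,\omega(P_tf)=-\frac a{y_0}-\frac b{y_1}.$$
By Proposition 6, $y$ is concave. With $r=\log(y_1/y_0)$, it follows that
$$\omega(P_tf)=\int_0^1\frac{dx}y\le\int_0^1\frac{dx}{(1-x)y_0+xy_1}=\frac r{y_1-y_0}.$$
The case $y_0=y_1$ is read as a limit. Finally,
$$\Big(\frac a{y_0}+\frac b{y_1}\Big)\frac{y_1-y_0}r=a\,\frac{e^r-1}r+b\,\frac{1-e^{-r}}r\ge R.$$
Thus $\frac d{dt}\omega(P_tf)\le-R\,\omega(P_tf)$. ∎

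**Proof of (A).** Fix $t>0$ and $2<q<1+e^{2Rt}$. The operator $P_t:L^2(\pi)\to C[0,1]$ is compact. So $\|P_tf\|_q$ attains its maximum over $\|f\|_2=1$, and we may take the maximiser $f$ to be nonnegative.

The function $g=P_tf$ is smooth and strictly positive. The Lagrange condition reads $P_t(g^{q-1})=\kappa f$ with $\kappa>0$. Therefore
$$Sg=\kappa g,\qquad\text{where }Sh:=P_{2t}(h^{q-1}).$$

Choose $M>0$ with $g\preceq e^{Mx}$, and let $h_n=S^n(e^{Mx})$. By Proposition 6, $h_n\in\mathcal K$. By Lemma 7,
$$\omega(h_n)\le M\big((q-1)e^{-2Rt}\big)^n\longrightarrow0.$$
By Lemma 5, $S$ preserves $\preceq$. This relation ignores positive constant factors, so $g\preceq h_n$ for all $n$. Since $(\log h_n)'>0$, we get
$$\int_0^1\big((\log g)'\big)_+\,dx\le\omega(h_n)\longrightarrow0.$$
Thus $g$ is nonincreasing.

The reflection $x\mapsto1-x$ exchanges $a$ and $b$ and leaves $R$ unchanged. So the same argument shows that $g$ is nondecreasing. Hence $g$ is constant, and $g=\pi(f)\le1$.

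We have proved $\|P_t\|_{2\to q}\le1$. Letting $q\uparrow1+e^{2Rt}$ and applying Gross's theorem gives $C(a,b)\le2/R$. ∎

## 4. Proof of (B)

By symmetry assume $a\le b$. Write $C=C(a,b)$, $\ell=\ell(a,b)$ and $M_k=\pi(x^k)$. Then
$$\ell=\log\frac{M_2}{M_1^2}=\log\frac{s(a+1)}{a(s+1)}=\log\Big(1+\frac b{a(s+1)}\Big).$$

### Lower bound

We already know that $sC\ge2$. Jensen's inequality for the probability measure $x^2\pi/M_2$ gives
$$\frac{\operatorname{Ent}_\pi(x^2)}{M_2}=-\frac{2\,\pi\big(x^2\log(1/x)\big)}{M_2}-\log M_2\ge-2\log\frac{M_1}{M_2}-\log M_2=\ell.$$
Also $\mathcal E_{a,b}(x)=s\operatorname{Var}_\pi(x)\le sM_2$. Hence $sC\ge\ell$.

### Upper bound

If $b\le16a$, then (A) gives $sC\le17/4$. If $b>16a$ and $a\ge\frac12$, then (3) gives $sC\le4s/(s-1)<5$. So assume from now on that
$$a<\tfrac12,\qquad b>16a,$$
and put $c=1-a>\frac12$. We will use the bound
$$C(2-a,b)\le4/b,\tag{7}$$
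which follows from (A) if $b\le16$ and from (3) if $b>16$.

Let $f$ be smooth and nonconstant, and put $h=f-f(0)$. Normalise so that $\pi(h^2)=1$. Set
$$E=\mathcal E_{a,b}(f)/b,\qquad\bar x=\pi(xh^2).$$

*Step 1: a ground-state transform.* Let $Z=M_{2c}$ and $G=\sqrt Z\,h/x^c$. Then $x^{2c}\pi/Z=\pi_{2-a,b}$ and $\pi_{2-a,b}(G^2)=1$. Since $Lx^c=-cb\,x^c$, integration by parts gives
$$\mathcal E_{2-a,b}(G)=b(E-c).$$
The boundary term is a multiple of $x^{a-1}(1-x)^bh^2$, which vanishes at both ends. In particular $E\ge c>\frac12$.

The function $G$ is $x^a$ times a smooth function. Replacing $x^a$ by $(x+\varepsilon)^a$ and using dominated convergence shows that (7) applies to $G$. Together with Jensen's inequality, this gives
$$\begin{aligned}\operatorname{Ent}_\pi(h^2)&=\operatorname{Ent}_{\pi_{2-a,b}}(G^2)+2c\,\pi(h^2\log x)-\log Z\\&\le4(E-c)+2c\log\bar x-\log Z.\end{aligned}\tag{8}$$

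*Step 2: bounds on $\bar x$ and $Z$.* Integration by parts, the Cauchy–Schwarz inequality and the concavity of $\sigma$ give
$$s\bar x-a=2\pi(\sigma hh')\le2\sqrt{bE\,\bar x(1-\bar x)}\le\tfrac12s\bar x+2E(1-\bar x).$$
Therefore
$$\bar x\le\frac{2a+4E}{s+4E}\le\frac{2a+4E}{s+2}.$$
The function $k\mapsto\log M_k$ is convex, and $2c=2-2a$. Hence
$$Z\ge M_2\Big(\frac{M_2}{M_3}\Big)^{2a}=\frac{a(a+1)}{s(s+1)}\Big(\frac{s+2}{a+2}\Big)^{2a}.$$
Combine these two bounds, using $c+a=1$ and $s(s+1)/(s+2)^2\le s/(s+1)$. The result is
$$2c\log\bar x-\log Z\le\ell-2\log(1+a)+2\big[c\log(2a+4E)+a\log(a+2)\big].$$
By concavity of the logarithm, the bracket is at most $\log(4cE+4a-a^2)$. Since $E\ge\frac12$, we have $4cE+4a\le4E(1+a)$. Thus
$$2c\log\bar x-\log Z\le\ell+2\log(4E).\tag{9}$$

*Step 3: conclusion.* Rothaus's lemma, (8) and (9) give
$$\operatorname{Ent}_\pi(f^2)\le2+4(E-c)+\ell+2\log(4E).$$
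We have $\log(4E)\le\log(4c)+E/c-1$. Since $4c\ge2$, we also have $2\log(4c)-4c\le\log4-2$. Therefore
$$\operatorname{Ent}_\pi(f^2)\le4E+2E/c+(\ell+\log4-2).$$

Now $\frac b{a(s+1)}\ge\frac{16}{1+17a}>1$, so $\ell>\log2$ and the last bracket is positive. Multiplying that bracket by $E/c\ge1$, we obtain
$$bC\le4+\frac{\ell+\log4}c.$$
The function $a\log(1+1/a)$ is increasing, so
$$\ell/c=\ell+a\ell/c\le\ell+2a\log(1+1/a)\le\ell+\log3.$$
Hence $bC\le\ell+4+\log48<\ell+8$.

Finally, $\ell\le\log(1+b/a)$ and $b/a>16$. So
$$sC=\Big(1+\frac ab\Big)bC\le\ell+8+\frac{8+\log17}{16}<\ell+9.$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

The map $\Phi$ is injective on $(0,1)^{\mathbb N}$, with measurable inverse $x_n=y_n/(1-\sum_{j<n}y_j)$. So it identifies $(\Xi,\mathcal E,\mathbf P_t)$ with the product of the one-dimensional structures.

**Agreement with [FW07].** That paper uses the same energy, but closes it on smooth cylinder functions of $y=\Phi(x)$. These belong to our core, so our upper bounds apply to that form. When all $b_i\ge1$ the two closures coincide, for the following reason.

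Let $\chi_k$ be a smoothed version of $\min\{1,(2+k^{-1}\log(1-x))_+\}$. It vanishes near $1$, tends to $1$ on $[0,1)$, and has $\mathcal E_{a,b}(\chi_k)=O(1/k)$ when $b\ge1$. For smooth $f(x_1,\dots,x_n)$, the functions $f\prod_{j\le n}\chi_k(x_j)$ therefore converge to $f$ in the form norm. They are smooth in $y$, because they vanish wherever $1-\sum_{j\le n}y_j=\prod_{j\le n}(1-x_j)$ is small.

**Part 1.** Tensorisation of entropy gives $\mathbf C\le\sup_iC(a_i,b_i)$. Functions of a single $x_i$ give the reverse inequality. Now apply Theorem 1.

**Part 2.** Write $C_i=C(a_i,b_i)$. If either $(C_i)$ or $(\gamma_i)$ is bounded, then $\inf s_i>0$. In that case $\ell_i-\log(2+1/(a_i\wedge b_i))$ is bounded. By (B), $C_i/\gamma_i$ then lies between two positive constants. This proves part 2. It also shows that $C_i\to0$ if and only if $\gamma_i\to0$.

**Part 3.** Write $\pi_i=\pi_{a_i,b_i}$, and let
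$$\beta_i(r)=\sup\big\{\operatorname{Ent}_{\pi_i}(f^2)-r\mathcal E_{a_i,b_i}(f):\ \pi_i(f^2)=1\big\}\ge0.$$
This is finite, because each factor has a bounded heat kernel at every positive time [Da, Theorem 2.2.3]. By tensorisation and product test functions, the optimal $\beta(r)$ is $\sum_i\beta_i(r)$. If $C_i\to0$, only finitely many terms are nonzero, so $\beta(r)<\infty$.

Conversely, suppose $\beta(r)<\infty$ for every $r>0$. Then $\beta_i(r)\to0$. If $g$ vanishes on a set of $\pi_i$-measure $\frac12$, Jensen's inequality gives $\operatorname{Ent}_{\pi_i}(g^2)\ge(\log2)\,\pi_i(g^2)$. Apply this to $g=(x-x_*)_\pm$, where $x_*$ is the median of $\pi_i$, and add the two inequalities:
$$\big(\log2-\beta_i(r)\big)\,\pi_i\big((x-x_*)^2\big)\le r\,\mathcal E_{a_i,b_i}(x)\le rs_i\,\pi_i\big((x-x_*)^2\big).$$
So $\liminf s_i\ge(\log2)/r$ for every $r$, and hence $s_i\to\infty$.

Rothaus's lemma and the Poincaré inequality give $C_i\le r+(2+\beta_i(r))/s_i$. Thus $\limsup C_i\le r$ for every $r>0$, which means $C_i\to0$.

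**Part 4.** Let $N_i(t)$ be the supremum of the $i$-th heat kernel. By the Cauchy–Schwarz inequality it is attained on the diagonal. Product test functions and the density of cylinder functions in $L^1$ give
$$\|\mathbf P_t\|_{1\to\infty}=\prod_iN_i(t).\tag{10}$$

Consider one factor, drop the index, and assume $a\le b$ by reflection. For $n\ge1$, the standard normalisation of the Jacobi polynomials gives
$$d_n:=Q_n(1)^2=\frac{2n+s-1}{n+s-1}\cdot\frac{(s)_n(b)_n}{n!\,(a)_n},$$
where $(\cdot)_n$ is the rising factorial. Put $d_0=1$ and $D=d_1=(1+s)b/a$. Then $N(t)\ge1+De^{-ts}$. With (10), this proves that the condition is necessary.

If $s\ge1$, then $b\ge\frac12$, and $|Q_n|$ is maximal at $1$ by [Sz, Theorem 7.32.1]. Also $(s)_n/n!\le s^n$ and $(b)_n/(a)_n\le(b/a)^n$. So for $s\ge1$,
$$N(t)=\sum_{n\ge0}d_ne^{-t\lambda_n},\qquad d_n\le2D^n,\qquad\lambda_n\ge\max\{ns,n^2\}.\tag{11}$$
In particular,
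$$N(t)\le1+4De^{-ts}\qquad\text{if }s\ge1\text{ and }De^{-ts}\le\tfrac12.\tag{12}$$
If $\sum_iD_ie^{-ts_i}<\infty$, then $s_i\to\infty$, and (12) applies to all large $i$. So the product (10) is finite. ∎

## 6. Proof of Theorem 3

**Proof of (1).** The sequences $a_ib_i$, $a_i\wedge b_i$ and $s_i$ are nondecreasing, and $s_1=1+\theta$. With $u=s_i/s_1\ge1$, we have $\ell_i\le\ell_1+\log u$. Hence $\ell_i+9\le u(\ell_1+9)$. Now (1) follows from Theorem 2(1). When $\theta=1-2\alpha$, both sides of (1) equal $1/(1-\alpha)$.

**Proof of (2).** All implied constants may depend on $\alpha$ and $\theta$. We split the product (10) into three ranges.

*The range $b_i<1$.* There are finitely many such factors. Each has $\log N_i(t)=O(\log(1/t))$, by the polynomial bound on $\|Q_n\|_\infty$.

*The range $b_i>t^{-5/4}$.* Here $D_ie^{-ts_i}=O\big(b_i^2\exp(-b_i^{1/5})\big)$. By (12), these factors contribute $o(1)$ to the logarithm of the product.

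*The range $1\le b=b_i\le t^{-5/4}$.* Put $H(x)=(1+x)\log(1+x)-x\log x$. Stirling's formula gives, uniformly in $n\ge0$ and $b\ge1$,
$$\log d_n=2bH(n/b)+O\big(\log(2+n+b)\big).$$
By (11), the terms with $n>t^{-3/2}$ contribute at most $\sum_{n>t^{-3/2}}2(De^{-tn})^n$ to $N(t)$. This is uniformly $o(1)$, since $D=O(t^{-5/2})$.

For $n\le t^{-3/2}$ we use $\lambda_n=n(n+b)-\alpha n$ to get
$$\log\big(d_ne^{-t\lambda_n}\big)=J(n)+O(t^{-1/2}),\qquad J(\xi):=2bH(\xi/b)-t\xi(\xi+b).$$
The derivative $J'(\xi)=2\log(1+b/\xi)-t(2\xi+b)$ is decreasing, and for small $t$ it is negative at $\xi=t^{-5/4}$. So the maximiser of $J$ is at most $t^{-5/4}$. Rounding it up to an integer lowers $J$ by $O(t^{-1/4})$. Moreover $\max J=b\,\Psi(bt)$, where
$$\Psi(\tau)=\sup_{x\ge0}\big[2H(x)-\tau x(1+x)\big]=\int_0^\infty\big(2\log(1+1/x)-\tau(1+2x)\big)_+\,dx.$$
There are $O(t^{-3/2})$ remaining terms in the sum for $N_i(t)$. Hence, uniformly in this range,
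$$\log N_i(t)=b_i\Psi(b_it)+O(t^{-1/2}).$$

*Summation.* The last range contains $O(t^{-5/4})$ indices, so the errors add up to $O(t^{-7/4})=o(t^{-2})$. The function $\Psi$ is continuous on $(0,\infty)$, and
$$0\le\Psi(\tau)\le\sup_{x\ge0}[2H(x)-\tau x]=-2\log(1-e^{-\tau/2}).$$
So $\tau\Psi(\tau)$ is bounded and decays exponentially. The points $b_it$ have spacing $\alpha t$, and convergence of Riemann sums gives
$$\lim_{t\downarrow0}t^2\log\|\mathbf P_t\|_{1\to\infty}=\frac1\alpha\int_0^\infty\tau\Psi(\tau)\,d\tau.$$

To evaluate the integral, use Tonelli's theorem and substitute $u=\log(1+1/x)$, for which $1/(1+2x)=\tanh(u/2)$:
$$\begin{aligned}\int_0^\infty\tau\Psi(\tau)\,d\tau&=\frac43\int_0^\infty\frac{\log^3(1+1/x)}{(1+2x)^2}\,dx=\frac23\int_0^\infty u^3\,d\tanh(u/2)\\&=4\int_0^\infty\frac{u^2}{e^u+1}\,du=6\,\zeta(3).\end{aligned}$$
This proves (2). ∎
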